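\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\d{\mathrm d}\def\e{\mathrm e}\def\1{\mathbf 1}
\def\A{\mathscr A}\def\F{\mathscr F}\def\X{\mathcal X}

\begin{document}

\title{Exponential Ergodicity of Infinite Systems of CBIRE-Processes with Competition and Catastrophes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous-state branching processes with immigration and competition at the sites of $\Z^d$, linked by migration and exposed to a common L\'evy environment which may include catastrophes. We prove that the one-site Lyapunov condition implies exponential ergodicity of the infinite system, provided the environment makes the drift dissipative with positive probability. Finite subsystems converge in a weighted total variation distance at a rate independent of the volume. The competition need not be convex and the migration need not be weak. We also show that the Lyapunov condition is necessary, and give a system with two stationary distributions which becomes exponentially ergodic under arbitrarily rare and mild catastrophes. The proof shows that a change of the environment can reverse the stochastic order of two solutions.
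\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it continuous-state branching process with immigration} (CBI-process) can be stabilized by competition even when its branching is supercritical. Li, Li, Wang and Zhou \cite{LLWZ} showed that a Lyapunov function, together with mild non-degeneracy, makes such a process exponentially ergodic in a weighted total variation distance. Chen, Fang, Ji and Wang \cite{CFJW} added catastrophes and the L\'evy random environments of \cite{HLX,PP}, obtaining {\it CBIRE-processes}, and reached the same conclusion. See \cite{CLW} for recent work on interacting types.

Much less is known for infinitely many interacting populations. For lattice reaction--diffusion processes, ergodicity has been proved under contractivity or weak-interaction assumptions, see \cite{Chen}, and in reversible cases \cite{DDL}. Interacting logistic Feller diffusions were treated by self-duality in \cite{HW}. Bezborodov, Di Persio, Friesen and Kuchling \cite{BDFK} constructed general infinite systems of nonlinear CBI-processes and proved exponential ergodicity for strongly dissipative drifts. They state the extension of \cite{LLWZ} to infinite systems as an open problem. The obstacle is that an infinite system can have several phases, which a Lyapunov function cannot exclude.

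A noise shared by all sites can help. It restores uniqueness for some McKean--Vlasov equations \cite{DTM}, and one Brownian motion suffices for order-preserving reaction--diffusion equations on a torus \cite{BS}. For lattice models, mean-field analysis and simulations suggest that rare temporal fluctuations destroy metastable phases \cite{FOH}.

We show that the extension asked for in \cite{BDFK} is false in a constant environment and true in a fluctuating one. Let $a:\Z^d\to\R_+$ have finite support, and put
$$
\A x(i)=\sum_j a(j-i)\big(x(j)-x(i)\big),\qquad
\gamma_i(x)=\alpha-bx(i)-g(x(i))+\A x(i).
$$
For $\Lambda\subset\Z^d$ we consider the system
\begin{equation}\label{X}
X_t(i)=x(i)+\int_0^t\gamma_i(X_s)\,\d s+N_t(i)+\int_0^tX_{s-}(i)\,\d L_s,\qquad i\in\Lambda,
\end{equation}
with $X_t(i)=0$ for $i\notin\Lambda$. The branching noise is
$$
N_t(i)=\sigma\int_0^t\!\int_0^{X_s(i)}W_i(\d s,\d u)
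+\int_0^t\!\int_0^\infty\!\int_0^{X_{s-}(i)}z\,\tilde M_i(\d s,\d z,\d u),
$$
where the $W_i$ are white noises with intensity $\d s\,\d u$ and the $\tilde M_i$ are compensated Poisson random measures with intensity $\d s\,\mu(\d z)\,\d u$. The environment $L$ is a L\'evy process with jumps larger than $-1$. All these noises are independent. We write the stochastic exponential of $L$ as $\e^{\xi}$, so that $\xi$ is a L\'evy process. A catastrophe which leaves a fraction $z$ of every local population is a jump of $\xi$ of size $\log z$.

\subsection{Main results}

We use three conditions. Put $g_\infty=\liminf_{x\to\infty}g(x)/x\in[0,\infty]$.

\begin{cond}\label{C1}{\bf(Coefficients)}
We have $\alpha>0$, $\sigma>0$, $b\in\R$, and $\int_0^\infty z^p\mu(\d z)<\infty$ for all $p\ge2$. The function $g$ is nondecreasing, $g(0)=0$, and $|g(x)-g(y)|\le C(1+x+y)^q|x-y|$ for some $C,q\ge1$.
\end{cond}

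\begin{cond}\label{C2}{\bf(Lyapunov condition)}
For some $\theta\in(0,1]$, we have $\log\E\,\e^{\theta\xi_1}<\theta(b+g_\infty)$.
\end{cond}

\begin{cond}\label{C3}{\bf(Dissipativity with positive probability)}
$\P(\xi_1<b)>0$.
\end{cond}

Let $|j|$ be the maximum norm of a site, and let $|x|=\sum_jx(j)$ be the total mass of a configuration. Set
$$
\|x\|=\sum_j(1+|j|)^{-d-1}|x(j)|,\qquad V(x)=(1+\|x\|)^\theta,\qquad V_\Lambda(x)=\Big(1+\frac{|x|}{\#\Lambda}\Big)^\theta .
$$
The state space of the infinite system is $\X=\{x\in\R_+^{\Z^d}:\|x\|<\infty\}$. We write $X^{\Lambda,x}$ for the solution of \eqref{X} and $P^\Lambda_t$ for its semigroup, and omit $\Lambda$ when $\Lambda=\Z^d$. Solutions with different initial states use the same noises. For $U\ge1$, the weighted total variation distance is $W_U(\pi_1,\pi_2)=\int U\,\d|\pi_1-\pi_2|$.

\begin{thm}\label{main}
Let $d\ge1$ and assume Conditions \ref{C1}--\ref{C3}. There are constants $C,\lambda>0$ with the following properties.
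\begin{itemize}
\item[{\rm(i)}] For every finite $\Lambda$, the system has a unique stationary distribution $\pi^\Lambda$, and
$$
W_{V_\Lambda}\big(P^\Lambda_t(x,\cdot),\pi^\Lambda\big)\le C\,\#\Lambda\,V_\Lambda(x)\,\e^{-\lambda t},\qquad x\in\R_+^\Lambda,\ t\ge0.
$$
\item[{\rm(ii)}] The infinite system has a unique stationary distribution $\pi$ on $\X$. It satisfies $\pi(V)<\infty$, and
\begin{equation}\label{sync}
\E\big[1\wedge|X^x_t(0)-X^y_t(0)|\big]\le C\big(V(x)+V(y)\big)\e^{-\lambda t},\qquad x,y\in\X,\ t\ge0.
\end{equation}
Moreover, $|P_tf(x)-\pi(f)|\le C_fV(x)\e^{-\lambda t}$ for every bounded Lipschitz function $f$ of finitely many coordinates.
\end{itemize}
\end{thm}

\begin{cor}\label{iff}
Assume Conditions \ref{C1} and \ref{C3}. Suppose that $g(x)/x\to g_\infty$ and that $\E\,\e^{\theta_0\xi_1}<\infty$ for some $\theta_0>0$. Then assertion {\rm(ii)} holds for some $\theta\in(0,1]$ if and only if $\E\xi_1<b+g_\infty$.
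\end{cor}

\begin{prop}\label{toom}
For $d=3$ and $\xi=0$, there are coefficients satisfying Conditions \ref{C1} and \ref{C2} for which the infinite system has at least two stationary distributions. With the same coefficients, Theorem \ref{main} applies whenever $-\xi$ is a nonzero compound Poisson process with positive jumps.
\end{prop}

Several remarks are in order.

\begin{itemize}
\item[(1)] Condition \ref{C2} is the one-site drift condition for $(1+x)^\theta$, as in \cite[Theorem 1.1]{CFJW}. Condition \ref{C3} holds for every $b$ unless $\xi$ is a subordinator plus a drift. Any Gaussian component or any catastrophe therefore suffices. Neither condition involves the migration or the dimension, and the drift may have many stable equilibria. For a general nondecreasing $g$, an $L^1$-contraction argument like that of \cite{BDFK} would require $\E\xi_1<b$.

\item[(2)] By (i), a finite system started with bounded density mixes in time $O(\log\#\Lambda)$. By \eqref{sync} and the Borel--Cantelli lemma, $|X^x_n(i)-X^y_n(i)|\le\e^{-\lambda n/2}$ for all large integers $n$, almost surely. Thus the initial state is also forgotten in almost every fixed environment.

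\item[(3)] Unlike \cite{CFJW}, we need the catastrophe rate to be independent of the state, because we use order preservation. We also need a diffusive branching part and moments of $\mu$. We do not know whether these last two assumptions can be removed.

\item[(4)] A long unfavourable period makes two solutions disagree only on a sparse set. That is not enough, since the disagreement can spread again afterwards. Our main step, Proposition \ref{swap}, shows that the remaining disagreement is stochastically dominated by the effect of a milder environment. The disagreement is exponentially rare in the length of the period, while the milder environment reproduces it at a subexponential cost.

Trading one influence for another is an idea of Aizenman and Grimmett \cite{AG}, and the phenomenon is a temporal relative of the rounding effect of \cite{AW}. Deducing ergodicity from an exchange of order goes back to \cite{DF}; see also the swap condition of \cite{BS}. The resulting rate depends weakly on the volume, and we remove this dependence by a finite-size argument in the spirit of \cite{Ho,MO}. Proposition \ref{toom} is an application of Toom's theorem \cite{To}.
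\end{itemize}

Section 2 contains basic estimates, and Section 3 proves the order reversal. Theorem \ref{main} and Corollary \ref{iff} are proved in Section 4, and Proposition \ref{toom} in Section 5. Conditions \ref{C1}--\ref{C3} are in force until Theorem \ref{main} is proved. The positive constants $c,C$ may change from line to line and never depend on $\Lambda$.

\section{Strong solutions and their monotone coupling}

\subsection{Frozen environments}

Let $\Lambda$ be finite. A {\it frozen environment with roof} $\bar\omega$ is a family $(\omega^i)_{i\in\Lambda}$ such that each $\bar\omega-\omega^i$ is nondecreasing. All these functions are deterministic, c\`adl\`ag and zero at time $0$. We consider
\begin{equation}\label{frozen}
\d\big(\e^{-\omega^i_t}X_t(i)\big)=\e^{-\omega^i_{t-}}\big(\gamma_i(X_t)\,\d t+\d N_t(i)\big),\qquad i\in\Lambda.
\end{equation}
Given $\xi=\omega$, the solution of \eqref{X} solves \eqref{frozen} with all $\omega^i=\omega$. We denote the corresponding expectation by $\E^\omega$.

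If $\eta$ is nondecreasing, integration by parts shows that replacing $\omega^i$ by $\omega^i+\eta$ amounts to adding
\begin{equation}\label{extra}
X_{t-}(i)\,\e^{-\eta_{t-}}\d\e^{\eta_t}\ \ge\ X_{t-}(i)\,\d\eta_t
\end{equation}
to the bracket on the right of \eqref{frozen}. In particular, a solution of \eqref{frozen} satisfies the same equation with $\bar\omega$ in place of $\omega^i$, up to a nonpositive term of finite variation.

We use two standard facts about branching equations.

\begin{itemize}
\item[(F1)] Equation \eqref{frozen} has a pathwise unique nonnegative strong solution, which is Markov. The solution increases with the initial state and with $\Lambda$. It also increases when nondecreasing functions are added to the $\omega^i$.

\item[(F2)] Let $X\le X+D$ be two such solutions. The martingale parts of $D$ are branching noises at the levels $D(i)$, driven by a copy of $(W_i,M_i)_{i\in\Lambda}$ which is independent of the whole path of $X$.
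\end{itemize}

The arguments for (F1) are those of \cite{FL,DL,BDFK}; the locally bounded deterministic factors $\e^{-\omega^i}$ do not affect them. For two solutions $X,X'$, the Yamada--Watanabe approximation shows that $\e^{-\omega^i}(X(i)-X'(i))^+$ has no local time term. Gronwall's lemma then applies, since $\gamma_i$ is one-sided Lipschitz in $x(i)$, and is Lipschitz and nondecreasing in the other coordinates.

Fact (F2) is the shift argument of \cite[Section 3]{DL}. The process $D(i)$ uses the noises above the level $X_{s-}(i)$, shifted down by that level. Complete the noises below this level by independent copies above it. The completed and the shifted noises are white noises and Poisson measures in one filtration, orthogonal and without common jumps. They are therefore independent, and $X$ is a function of the completed noises.

The infinite system is the increasing limit of the finite ones; compare \cite[Theorem 1.1]{BDFK}. The Gronwall estimate gives its uniqueness and
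$$
\E^\xi\|X^x_t-X^y_t\|\le\e^{\xi_t+Ct}\|x-y\|.
$$
So $P_t$ preserves bounded continuous functions on $\X$.

\subsection{Moments, coalescence and localization}

\begin{lem}\label{lyap}
Let $U$ be $V$, or $V_\Lambda$, or $U(x)=(n^{-1}\sum_jx(j)^p)^{\theta/p}$ with $p\ge2$ and $n\ge\#\Lambda$. Then $P^\Lambda_tU\le C\e^{-ct}U+C$. The constants may depend on $p$ but not on $n$.
\end{lem}

\begin{proof}
Choose $\kappa<b+g_\infty$ with $\log\E\,\e^{\theta\xi_1}<\theta\kappa$, and let $p=1$ or $p\ge2$. The one-site generator, without migration and environment, maps $x^p$ to at most $-p\kappa x^p+C$. By convexity, $px(i)^{p-1}\A x(i)\le\A(x^p)(i)$. Hence
\begin{equation}\label{mom}
\E^\xi X_t(i)^p\le\e^{p(\xi_t-\kappa t)}\,\e^{t\A}(x^p)(i)+C\int_0^t\e^{p(\xi_t-\xi_s-\kappa(t-s))}\,\d s.
\end{equation}
By time reversal, the moment of order $\theta/p$ of the integral is at most
$$
\sum_{k\ge0}\E\sup_{k\le s\le k+1}\e^{\theta(\xi_s-\kappa s)}.
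$$
This is a convergent geometric series, since $\E\sup_{s\le1}\e^{\theta\xi_s}<\infty$; see \cite[Section 25]{Sa}. Finally, $\e^{t\A}$ preserves total mass, and $\|\e^{t\A}x\|\le C(1+t)^{d+1}\|x\|$. Sum \eqref{mom} over $i$ with the appropriate weights and apply Jensen's inequality.
\end{proof}

\begin{lem}\label{coal}
Let $X\le X+D$ solve \eqref{frozen} in the same frozen environment, with roof $\bar\omega$. Then
\begin{equation}\label{ext}
\P(D_t\ne0\mid X)\le\frac{2|D_0|}{\sigma^2\int_0^t\e^{bu-\bar\omega_u}\,\d u}.
\end{equation}
If $D_0$ is supported at $i$, then
\begin{equation}\label{tail}
\E\sum_{|j-i|>R}D_t(j)\le|D_0|\,\e^{\bar\omega_t+Ct-R}.
\end{equation}
In the random environment, for $y'\le y$ and $t\ge1$,
\begin{equation}\label{annext}
\P\big(X_t^{\Lambda,y}\ne X_t^{\Lambda,y'}\big)\le C\,(1\wedge|y-y'|)^\theta.
\end{equation}
\end{lem}

\begin{proof}
Condition on $X$, using (F2). Since $g$ is nondecreasing, $Z_u=\e^{bu-\bar\omega_u}|D_u|$ is a supermartingale. Its continuous martingale part has bracket $\sigma^2\e^{bu-\bar\omega_u}Z_u\,\d u$. If $v>0$ solves $v'=\frac12\sigma^2\e^{bu-\bar\omega_u}v^2$, It\^o's formula shows that $1-\e^{-v_uZ_u}$ is a supermartingale. Letting $v_t\to\infty$ gives \eqref{ext}.

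Estimate \eqref{tail} follows from $\E D_t\le\e^{\bar\omega_t-bt}\e^{t\A}D_0$, because $a$ has finite support. For \eqref{annext}, bound the conditional probability given $\xi$ by $1\wedge(C|y-y'|\sup_{u\le1}\e^{\xi_u})$ and use $1\wedge r\le r^\theta$.
\end{proof}

Let $Q_R=\{j:|j|\le R\}$.

\begin{lem}\label{loc}
Let $\Lambda\subset\Z^d$, $R\ge1$ and $\Lambda'=\Lambda\cap Q_{2R}$. Then
$$
\E\Big(\sum_{j\in Q_R}\big(X^{\Lambda,x}_t-X^{\Lambda',x}_t\big)(j)\Big)^\theta\le CV(x)\,\e^{Ct-\theta R/2}.
$$
\end{lem}

\begin{proof}
Put $h_t=\e^{-\xi_t}\sum_{j\in\Lambda'}\e^{-|j|}\E^\xi(X_t^{\Lambda,x}-X_t^{\Lambda',x})(j)$. Then $h_0=0$, and the only source term is migration from outside $Q_{2R}$. Therefore
$$
h_t'\le Ch_t+C\e^{-3R/2}\,\e^{-\xi_t}\,\E^\xi\|X_t^{\Lambda,x}\|.
$$
By \eqref{mom} and Gronwall's lemma,
$$
\e^{R+\xi_t}h_t\le C\e^{Ct-R/2}(1+\|x\|)\sup_{u\le t}\e^{\xi_t-\xi_u}.
$$
Take moments of order $\theta$.
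\end{proof}

\section{Reversing the order by a change of environment}

In this section $\xi$ is assumed not to be deterministic.

\subsection{Two ordered environments}

The time change $t\mapsto kt$ multiplies $\alpha,b,g,\sigma^2,\mu,a$ by $k$ and replaces $\xi_t$ by $\xi_{kt}$. It preserves our conditions and conclusions.

\begin{lem}\label{pair}
After such a time change, there are $K\ge1$ and a nonzero measure $\mathbf m$ on pairs $(\omega,\bar\omega)$ of paths on $[0,1]$ with the following properties. Both marginals of $\mathbf m$ are bounded by the law of $(\xi_t)_{t\le1}$. Moreover, $\mathbf m$ is carried by pairs for which $\eta=\bar\omega-\omega$ is nondecreasing, $\d\eta$ is carried by $[1/4,1/2]$, and
\begin{equation}\label{adm}
\sup|\omega|\le K,\qquad\sup|\bar\omega|\le K,\qquad\bar\omega_1\le b-1,\qquad\eta_1\ge1/K.
\end{equation}
\end{lem}

\begin{proof}
If the L\'evy measure $\nu$ of $\xi$ is nonzero, fix a compact interval $I\not\ni0$ with $\nu(I)>0$ and put $z_*=\max_{z\in I}|z|$. Otherwise put $z_*=1$. By Condition \ref{C3}, a time change with a large integer $k$ gives $\P(\xi_1\le b-1-z_*)>0$.

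If $\nu\ne0$, obtain $\xi^*$ from $\xi$ by adding one independent jump, at a uniform time in $[1/4,1/2]$ and with law $\nu(\cdot\cap I)/\nu(I)$. If $\nu=0$, add instead the continuous function which rises linearly from $0$ to $1$ on $[1/4,1/2]$ and is constant elsewhere. By the Mecke formula or the Cameron--Martin theorem, the law of $\xi^*$ has a density $h$ with respect to that of $\xi$. For large $K$, the event
$$
\{\xi_1\le b-1-z_*,\ \sup|\xi|\le K,\ \sup|\xi^*|\le K,\ h(\xi^*)\le K\}
$$
has positive probability. Restrict the law of $(\xi,\xi^*)$ to this event, divide it by $K$, and list the smaller path first.
\end{proof}

Call a pair $(\omega,\bar\omega)$ on $[0,T+1]$ {\it admissible} if its increments on each interval $[s-1,s]$, $s=1,\dots,T+1$, have the path properties in Lemma \ref{pair}.

\begin{prop}\label{swap}
For every $A>0$ there is $T_0$ such that the following holds for all even $T\ge T_0$. Let $(\omega,\bar\omega)$ be admissible, let $\Lambda$ be finite, and let $\max_jx(j)\le\e^{T/4}$. Then, for every increasing Borel function $f:\R_+^\Lambda\to[0,1]$,
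$$
\E^{\omega}f\big(X^{\Lambda,x}_{T+1}\big)\le\E^{\bar\omega}f\big(X^{\Lambda,0}_{T+1}\big)+\#\Lambda\,\e^{-AT}.
$$
\end{prop}

It is essential that $A$ is arbitrary while the cost of the environment per unit time is fixed. We shall remove the initial mass one site at a time, and compensate each removal by improving the environment near that site.

We first describe one step. Fix $i\in\Lambda$, and put $B=\Lambda\cap(i+Q_{T^2})$ and $n_T=\#Q_{T^2}$. Let $\vartheta_j\in[0,1]$ for $j\in\Lambda$, with $\vartheta_j\le1-1/n_T$ on $B$. We work in the frozen environment
$$
\omega^j=\omega+\vartheta_j\eta,\qquad\eta=\bar\omega-\omega.
$$
It has roof $\bar\omega$, and $|\omega^j_u-\omega^j_{s-1}|\le K$ for $u\in[s-1,s]$. Let $X$ and $X+D$ be solutions in this environment, where $\max_jX_0(j)\le\e^{T/4}$, and $D_0$ is supported at $i$ with $0\le D_0(i)\le\e^{T/4}$. Let $\hat X$ be the solution from $X_0$ after $\vartheta_j$ has been raised by $1/n_T$ for all $j\in B$. We shall prove that, for large $T$,
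\begin{equation}\label{step}
\E f(X_{T+1}+D_{T+1})\le\E f(\hat X_{T+1})+\e^{-AT}.
\end{equation}
All constants below are uniform in $T$, $i$, $\vartheta$, the admissible pair and the initial states.

\subsection{Preliminary estimates}

The first lemma says that $X$ is rarely tiny, and that $D$ is tiny outside a few sites.

\begin{lem}\label{laplace}
The following bounds hold for arbitrary $X_0,D_0\ge0$.
\begin{itemize}
\item[{\rm(a)}] $\P(X_{u-}(j)\le y)\le Cy^c$ for $u\in[1/4,1/2]$, $j\in\Lambda$ and $y>0$.
\item[{\rm(b)}] $\E\,\#\{j:D_1(j)>1/\lambda\}\le C|D_0|(\log\lambda)^{1/4}$ for $\lambda\ge\e$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Z=\e^{-\omega^j}X(j)$. For $r\in[u-\lambda^{-1/2},u]$ put $v_r=(\lambda^{-1}+C_0(u-r))^{-1}$, where $C_0$ is chosen below. Then $v'=C_0v^2$, and $v\ge c\sqrt\lambda\ge1$ for large $\lambda$. We have $\gamma_j(X)\ge\alpha-C(1+Z)^qZ$, and $\mu$ has a second moment. So the drift of $\e^{-vZ}$ is at most
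$$
\e^{-vZ}\big[-\alpha\e^{-K}v+Cv(1+Z)^qZ+Cv^2Z-C_0v^2Z\big].
$$
For large $C_0$, the last three terms have a nonpositive sum when $Z\le1$. When $Z>1$, their contribution is at most $C\e^{-v/2}$. Gronwall's lemma gives
$$
\E\,\e^{-\lambda Z_u}\le\exp\Big(-\alpha\e^{-K}\int_{u-\lambda^{-1/2}}^uv_r\,\d r\Big)+C\e^{-c\sqrt\lambda}\le C\lambda^{-c}.
$$
Since $Z_u=Z_{u-}$ almost surely, (a) follows with $\lambda=1/y$.

(b) Fix $j$, and let $Z(k)=\e^{-\bar\omega}D(k)$. Let $(v_k)_{k\in\Lambda}$ solve
$$
v_k'=|b|v_k+\sum_{l\in\Lambda}a(k-l)v_l-\tfrac12\sigma^2\e^{-K}v_k^2,\qquad v_k(0)=\lambda\e^K\1_{\{k=j\}}.
$$
By It\^o's formula, $1-\exp(-\sum_kv_k(1-r)Z_r(k))$ is a supermartingale for $r\in[0,1]$. Hence
$$
\P(D_1(j)>1/\lambda)\le2\sum_kv_k(1)D_0(k).
$$
Comparison with a spatially constant supersolution gives $v_k(r)\le C/(r+\lambda^{-1})$ for $r\le1$. Now treat $v_j$ as a source in the equations for $k\ne j$, and drop the quadratic terms. Gronwall's lemma yields
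$$
\sum_{k\ne j}\e^{|k-j|}v_k(1)\le C\int_0^1v_j(r)\,\d r\le C\log\lambda.
$$
Therefore $v_k(1)\le C\min\{1,\e^{-|k-j|}\log\lambda\}\le C\e^{-|k-j|/4}(\log\lambda)^{1/4}$. Summing over $j$ proves (b).
\end{proof}

For an integer $s\in[1,T]$, let $\mathcal E_s$ be the event that, for all $j\in B$,
$$
\sup_{s-1\le u\le s}X_u(j)\le T^{1/(8q)}\qquad\text{and}\qquad\int_{s-1}^sX_{u-}(j)\,\d\eta_u\ge\e^{-T^{1/4}}.
$$
This event depends only on $X$. For a constant $\ell\ge1$, put
$$
J_s=\{j\in B:D_s(j)>\e^{-T^{3/2}}\},\qquad
\mathcal G_s=\mathcal E_s\cap\{|D_s|\le\ell,\ \#J_s\le\sqrt T\}.
$$

\begin{lem}\label{good}
For every $A>0$ there is $\ell$ such that, for all large even $T$,
$$
\P\big(\text{no }\mathcal G_s\text{ with }T/2<s\le T\text{ occurs}\big)\le\tfrac12\e^{-AT}.
$$
\end{lem}

\begin{proof}
Choose $p>8q(2d+1)$ so large that $\rho:=2\e^{-p/2}<\e^{-4A}$. Define
$$
H_t=1+|D_t|^p+\frac1{n_T}\sum_j\e^{-|j-i|/T^2}X_t(j)^p.
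$$
Apply It\^o's formula to $\e^{-p\bar\omega_t}(H_t-1)$. The competition terms are nonpositive, the immigration and branching terms are of lower order, and migration contributes a growth rate of at most $C/T^2$. For large $T$ the drift is thus at most
$$
\e^{-p\bar\omega_t}\big[p(\tfrac12-b)(H_t-1)+C_p\big].
$$
Let $(\F_t)$ be the filtration of the noises. By \eqref{adm} and the maximal inequality for nonnegative supermartingales,
\begin{equation}\label{H}
\E[H_s\mid\F_{s-1}]\le\e^{-p/2}H_{s-1}+C_p,\qquad
\P\Big(\sup_{[s-1,s]}H>r\Bigm|\F_{s-1}\Big)\le\frac{C_pH_{s-1}}r.
\end{equation}
We claim that, for suitable $\ell$ and all large $T$,
\begin{equation}\label{killed}
\E\big[\sqrt{H_s}\,;\mathcal G_s^c\mid\F_{s-1}\big]\le\sqrt{\rho H_{s-1}}.
\end{equation}
If $H_{s-1}\ge H_*:=C_p\e^{p/2}$, this follows from \eqref{H}.

Suppose that $H_{s-1}<H_*$. If $H_u\le T$, then $X_u(j)^p\le\e\,n_TT\le T^{p/(8q)}$ for $j\in B$. If the integral in the definition of $\mathcal E_s$ is smaller than $y$, then $X_{u-}(j)\le2Ky$ on a set carrying at least half of the mass of $\d\eta$ on $[s-1,s]$. By Markov's inequality and Lemma \ref{laplace}(a), this has conditional probability at most $Cy^c$. Using also \eqref{H} and Lemma \ref{laplace}(b), we get
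$$
\P(\mathcal G_s^c\mid\F_{s-1})\le C_pH_*(T^{-1}+\ell^{-p})+Cn_T\e^{-cT^{1/4}}+CH_*T^{-1/8}.
$$
This is arbitrarily small when $\ell$ and $T$ are large. Since $\E[H_s\mid\F_{s-1}]\le2C_p$ and $H_{s-1}\ge1$, the Cauchy--Schwarz inequality gives \eqref{killed}.

Finally, $H_0\le C\e^{pT/4}$, so $\E H_{T/2}\le C_p'$ by \eqref{H}. Iterating \eqref{killed}, we bound the probability in the lemma by $(C_p')^{1/2}\rho^{T/4}$.
\end{proof}

Fix this $\ell$. For a given $s$, let $X+S$ be the solution from $X_0$ in the environment obtained by adding $n_T^{-1}\1_{(s-1,s]}\,\d\eta$ to $\d\omega^j$ for all $j\in B$. By (F1), $X\le X+S\le\hat X$.

\begin{lem}\label{sprinkle}
On $\mathcal E_s$, for every $J\subset B$,
$$
\P\big(S_s(j)\ge\ell\text{ for all }j\in J\mid X\big)\ge\exp\big(-CT^{1/4}\#J\big).
$$
\end{lem}

\begin{proof}
Shift time so that $s=1$. Let $m$ be a measure on $[1/4,1/2]$ of mass $\varepsilon\le1$. For $\beta\in\R$, let $\P_\beta$ be the law of the one-site process
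\begin{equation}\label{Y}
\d\big(\e^{-\omega^j_u}Y_u\big)=\e^{-\omega^j_{u-}}\big(\beta Y_u\,\d u+\d N^Y_u+m(\d u)\big),\qquad Y_0=0,
\end{equation}
where $N^Y$ is the branching noise at level $Y$. We first find a constant $\ell'$ such that
\begin{equation}\label{onesite}
\P_\beta\big(Y_1\ge\ell,\ \textstyle\sup_{[0,1]}Y\le\ell'\big)\ge c\,\varepsilon^2\e^{-C\beta^2},\qquad\beta\in\R.
\end{equation}

Start with a value $\beta=\beta_0\ge1$. The process $Z_u=\e^{-\omega^j_u-\beta_0u}Y_u$ is a submartingale, and a martingale after time $1/2$. Put $z=\E Z_1$. Then $\E Y_1\ge\e^{\beta_0-K}z$. The proof of \eqref{ext}, applied on $[1/2,1]$, gives
$$
\P_{\beta_0}(Y_1\ne0)\le C\beta_0\e^{\beta_0/2}z,
$$
with $C$ independent of $\beta_0$. We can therefore fix $\beta_0$ so that $\E[Y_1;Y_1<\ell]\le\frac12\E Y_1$. Now $c\varepsilon\le z\le C\varepsilon$ and $\E Y_1^2\le C\varepsilon$. The Cauchy--Schwarz inequality gives $\P_{\beta_0}(Y_1\ge\ell)\ge c\varepsilon$, and Doob's inequality gives $\P_{\beta_0}(\sup Y>\ell')\le C\varepsilon/\ell'$. For large $\ell'$, the event in \eqref{onesite} thus has $\P_{\beta_0}$-probability at least $c\varepsilon$.

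Stop $Y$ at time $1$ or when it exceeds $\ell'$. By Girsanov's theorem, the density of $\P_{\beta_0}$ with respect to $\P_\beta$ for the stopped process has second moment at most $\exp((\beta-\beta_0)^2\ell'/\sigma^2)$. Another application of the Cauchy--Schwarz inequality proves \eqref{onesite}.

Now condition on a path $X$ in $\mathcal E_1$. By \eqref{extra}, $S(j)$ receives the immigration $n_T^{-1}X_{u-}(j)\,\d\eta_u$ or more. This measure dominates one of mass $\varepsilon=\e^{-T^{1/4}}/n_T$. As long as $S(j)\le\ell'$, Condition \ref{C1} gives
$$
\gamma_j(X+S)-\gamma_j(X)\ge\beta S(j),\qquad\beta=-CT^{1/8}.
$$
Let $Y^j$ solve \eqref{Y} with these data and with the shifted noise at site $j$. By comparison, $S(j)\ge Y^j$ until $Y^j$ exceeds $\ell'$. By (F2), the processes $Y^j$ are conditionally independent given $X$. It remains to multiply the bounds \eqref{onesite} over $j\in J$.
\end{proof}

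\subsection{Proof of Proposition \ref{swap}}

For $s\le T$ put $u_s(y)=\E[f(X_{T+1})\mid X_s=y]$. This function is increasing. By \eqref{ext} on $[s,s+1]$, it satisfies $u_s(y+r)-u_s(y)\le C|r|$ for all $r\in\R_+^\Lambda$. Define
$$
\Gamma_s=\1_{\mathcal E_s}\max\big\{u_s(X_s+\ell\1_J)-u_s(X_s):\ J\subset B,\ \#J\le\sqrt T\big\}.
$$
Both $\Gamma_s$ and a maximizing set $J$ are functions of $X$. Lemma \ref{sprinkle} therefore gives
\begin{equation}\label{gain}
\Delta:=\E f(\hat X_{T+1})-\E f(X_{T+1})\ge\E\big[u_s(X_s+S_s)-u_s(X_s)\big]\ge\e^{-CT^{3/4}}\,\E\Gamma_s.
\end{equation}

On $\mathcal G_s$ we have $D_s\le\ell\1_{J_s}+r_s$, where $r_s=D_s\1_{\Lambda\setminus J_s}$. Hence, on this event,
$$
u_s(X_s+D_s)-u_s(X_s)\le\Gamma_s\1_{\{D_s\ne0\}}+C|r_s|.
$$
By \eqref{tail}, $\E|r_s|\le n_T\e^{-T^{3/2}}+\e^{CT-T^2}$. For $s>T/2$, \eqref{ext} and \eqref{adm} give
$$
\P(D_s\ne0\mid X)\le C\e^{T/4-s}\le C\e^{-T/4}.
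$$
Apply the Markov property at the first $s\in(T/2,T]$ for which $\mathcal G_s$ occurs. By Lemma \ref{good} and \eqref{gain}, for large $T$,
\begin{align*}
\E f(X_{T+1}+D_{T+1})-\E f(X_{T+1})
&\le\tfrac12\e^{-AT}+C\sum_{T/2<s\le T}\big(\e^{-T/4}\E\Gamma_s+\E|r_s|\big)\\
&\le\e^{-AT}+CT\e^{-T/4+CT^{3/4}}\Delta\\
&\le\e^{-AT}+\Delta.
\end{align*}
This is \eqref{step}.

Now start from the initial state $x$ with $\vartheta\equiv0$, and apply \eqref{step} to each $i\in\Lambda$ in turn. Every site belongs to at most $n_T$ of the sets $B$, so the constraints on $\vartheta$ hold at each step. At the end the initial state is $0$ and $\vartheta\le1$. By (F1), raising $\vartheta$ to $1$ can only increase the expectation.\qed

\section{Exponential ergodicity}

\subsection{A rate depending weakly on the volume}

\begin{prop}\label{weak}
For every $\varepsilon>0$ there are $c,C>0$ such that, for all finite $\Lambda$ and all increasing Borel functions $f:\R_+^\Lambda\to[0,1]$,
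$$
P^\Lambda_tf(x)-P^\Lambda_tf(0)\le C(1+|x|^\theta)\exp\big(-ct(\#\Lambda)^{-\varepsilon}\big).
$$
\end{prop}

\begin{proof}
If $\xi$ is deterministic, then $\xi_1<b$ and the assertion follows from \eqref{ext}. Otherwise let $m_0\in(0,1]$ be the mass of $\mathbf m$, and put $A=1+2\varepsilon^{-1}\log(1/m_0)$ and $p=8A$. Let $n=\max\{\#\Lambda,n_0\}$, where $n_0$ is a large constant. Let $T$ be the smallest even integer with $\e^{AT}\ge2n$, and write $P=P^\Lambda_{T+1}$.

The product $\mathbf m^{\otimes(T+1)}$ defines a measure of mass $m_0^{T+1}$ on admissible pairs. Its marginals are bounded by the law of $\xi$ on $[0,T+1]$. Use Proposition \ref{swap} on this part of the law, and $0\le f\le1$ on the rest. For $\max_jx(j)\le\e^{T/4}$ we obtain
\begin{equation}\label{minor}
Pf(x)-Pf(0)\le1-\rho,\qquad\rho:=\tfrac12m_0^{T+1}\ge cn^{-\varepsilon/2}.
\end{equation}

We now adapt the proof of Harris' theorem in \cite{HM} to increasing functions. Let $U(x)=(n^{-1}\sum_jx(j)^p)^{\theta/p}$. For large $n_0$, Lemma \ref{lyap} gives $PU\le U/2+C_1$ with $C_1\ge1$. Also, since $\e^{T/4}\ge n^{2/p}$, the bound $U(x)\le4C_1$ implies $\max_jx(j)\le\e^{T/4}$. Put $\beta=\rho/(2C_1)$, and for bounded increasing $h$ define
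$$
[h]=\sup_x\frac{h(x)-h(0)}{1+\beta U(x)}.
$$
Suppose that $h(0)=0$ and $[h]\le1$. If $U(x)>4C_1$, then
$$
Ph(x)-Ph(0)\le1+\tfrac34\beta U(x)\le(1-\rho/6)(1+\beta U(x)).
$$
If $U(x)\le4C_1$, apply \eqref{minor} to $h\wedge1$ and use $(h-1)^+\le\beta U$. This gives
$$
Ph(x)-Ph(0)\le1-\rho+\beta\big(U(x)/2+C_1\big)\le(1-\rho/2)(1+\beta U(x)).
$$
Thus $[Ph]\le(1-\rho/6)[h]$. Lemma \ref{lyap} also gives $[P^\Lambda_rh]\le C[h]$ for all $r\ge0$. The assertion follows by iteration, because $\rho/(T+1)\ge cn^{-\varepsilon}$ and $\beta U(x)\le|x|^\theta$.
\end{proof}

\subsection{Removing the dependence on the volume}

Let $\Psi=V^{1/2}$. We measure the influence of a single site by
$$
\delta(t)=\sup\frac{W_\Psi\big(P^\Lambda_t(x,\cdot),P^\Lambda_t(x',\cdot)\big)}{\Psi(x)}.
$$
The supremum is over all finite $\Lambda\ni0$ and all $x'\le x$ in $\R_+^\Lambda$ which agree outside the origin. By Lemma \ref{lyap}, $P^\Lambda_s\Psi\le C\Psi$. Hence $\delta$ is bounded and $\delta(t+s)\le C\delta(t)$.

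\begin{prop}\label{infl}
There are $C,\lambda>0$ such that $\delta(t)\le C\e^{-\lambda t}$.
\end{prop}

\begin{proof}
Fix $\Lambda,x,x'$ as above, and write $X=X^{\Lambda,x}$ and $D=X-X^{\Lambda,x'}$. Let $t\ge1$ and $R=t^2$. If a random variable $Z\in[0,1]$ satisfies $\E Z^2\le\varepsilon V(x)$, then Lemma \ref{lyap} gives
\begin{equation}\label{CS}
\E[\Psi(X_t)Z]\le\big[(C\e^{-ct}V(x)+C)(1\wedge\varepsilon V(x))\big]^{1/2}\le C(\e^{-ct}+\varepsilon)^{1/2}\,\Psi(x).
\end{equation}

{\it Step 1: superpolynomial decay.} Let $\Lambda'=\Lambda\cap Q_{2R}$. Since $X^{\Lambda,x'}\ge X^{\Lambda',0}$,
$$
|D_t|\le\sum_{j\notin Q_R}D_t(j)+\sum_{j\in Q_R}\big(X_t-X_t^{\Lambda',x}\big)(j)+\big|X_t^{\Lambda',x}-X_t^{\Lambda',0}\big|=:I_1+I_2+I_3.
$$
By \eqref{tail} and Lemma \ref{loc}, $\E(I_1^\theta+I_2^\theta)\le CV(x)\e^{-t}$. For $I_3$, apply Proposition \ref{weak} in $\Lambda'$ with $\varepsilon=1/(4d)$ and $f(y)=1\wedge(|y|/r)$. Since $|y|^\theta\le Ct^{2d+2}V(y)$ on $\R_+^{\Lambda'}$, we get
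\begin{align*}
\E[1\wedge I_3]&\le r\big(P_t^{\Lambda'}f(x)-P_t^{\Lambda'}f(0)\big)+\P\big(|X_t^{\Lambda',x}|>r\big)\\
&\le Ct^{2d+2}V(x)\big(r\e^{-c\sqrt t}+r^{-\theta}\big).
\end{align*}
Take $r=\exp(t^{1/4})$. By \eqref{annext} and Jensen's inequality, $\P(D_{t+1}\ne0)\le CV(x)\exp(-ct^{1/4})$. Applying \eqref{CS} at time $t+1$ to the indicator of this event, we conclude that
\begin{equation}\label{stretched}
\delta(t)\le C\exp(-ct^{1/4}).
\end{equation}

{\it Step 2: a quadratic recursion.} Let $|f|\le\Psi$ and $h=P^\Lambda_tf$. Let $y^\circ$ be $y$ with its coordinates in $Q_R$ set to zero, and put $h^\circ(y)=h(y^\circ)$. For $j\in Q_R$, the translate $\Psi_j(y)=\Psi(y(j+\cdot))$ is within a factor $(1+R)^{(d+1)/2}$ of $\Psi$. Removing the coordinates in $Q_R$ one at a time and using translation invariance, we find
$$
|h-h^\circ|\le Ct^k\delta(t)\Psi,\qquad k=4d+2.
$$
By the definition of $\delta$, it follows that
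$$
\big|P^\Lambda_t(h-h^\circ)(x)-P^\Lambda_t(h-h^\circ)(x')\big|\le Ct^k\delta(t)^2\,\Psi(x).
$$
For $y'\le y$, the Cauchy--Schwarz inequality and \eqref{annext} give
$$
|h^\circ(y)-h^\circ(y')|\le C\Psi(y)\big(1\wedge|(y-y')^\circ|\big)^{\theta/2}.
$$
We have $|D_t^\circ|=I_1$. So \eqref{CS} bounds $|P^\Lambda_th^\circ(x)-P^\Lambda_th^\circ(x')|$ by $C\e^{-ct}\Psi(x)$. Altogether, for some $C_2,c_2>0$,
$$
\delta(2t)\le C_2t^k\delta(t)^2+C_2\e^{-3c_2t}.
$$

The function $\phi(t)=2^kC_2t^k\delta(t)+2\e^{-c_2t}$ therefore satisfies $\phi(2t)\le\phi(t)^2$ for all large $t$. By \eqref{stretched}, there is a large $t_0$ with $\phi(t_0)\le1/2$. Then $\phi(2^mt_0)\le2^{-2^m}$ for all $m\ge0$. The inequality $\delta(t+s)\le C\delta(t)$ covers the intermediate times.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{iff}}

\begin{proof}[Proof of Theorem \ref{main}]
The constant $\lambda$ may decrease from line to line.

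(i) Remove the coordinates of $x$ one at a time. Proposition \ref{infl} and Jensen's inequality give the unweighted bound
\begin{equation}\label{TV}
\big\|P^\Lambda_t(x,\cdot)-P^\Lambda_t(0,\cdot)\big\|_{\rm TV}\le\delta(t)\sum_{j\in\Lambda}\Psi_j(x)\le C\,\#\Lambda\,V_\Lambda(x)\e^{-\lambda t}.
\end{equation}
Integrate the inequality $P_t^\Lambda V_\Lambda\le C\e^{-ct}V_\Lambda+C$ against $|P^\Lambda_t(x,\cdot)-P^\Lambda_t(0,\cdot)|$. This yields
$$
W_{V_\Lambda}\big(P^\Lambda_{2t}(x,\cdot),P^\Lambda_{2t}(0,\cdot)\big)\le C\,\#\Lambda\,V_\Lambda(x)\e^{-\lambda t}.
$$
Integrating $x$ against $P^\Lambda_s(0,\cdot)$ shows that $P^\Lambda_t(0,\cdot)$ is Cauchy for $W_{V_\Lambda}$, at the same rate. Its limit $\pi^\Lambda$ is stationary and satisfies the bound in (i). The bound implies uniqueness.

(ii) Let $t\ge1$ and $\Lambda'=Q_{2t^2}$. Combine Lemmas \ref{lyap} and \ref{loc} with \eqref{TV}, applied in $\Lambda'$ to the function $y(0)\wedge r$. For $r\ge1$ we obtain
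$$
\E\big[1\wedge(X^x_t(0)-X^0_t(0))\big]\le CV(x)\big(\e^{-t}+rt^{4d+2}\e^{-\lambda t}+r^{-\theta}\big).
$$
The choice $r=\e^{\lambda t/2}$ and the triangle inequality prove \eqref{sync}.

Extend the noises to negative times. The solutions started from $0$ at time $-n$, evaluated at time $0$, increase with $n$. Their $V$-moments are bounded by Lemma \ref{lyap}, so they converge in $\X$ almost surely. The law $\pi$ of the limit satisfies $\pi(V)<\infty$. By monotonicity, $P_t(0,\cdot)\to\pi$ weakly as $t\to\infty$. Since $P_s$ preserves bounded continuous functions, $\pi$ is stationary. The last assertion of (ii) follows by integrating the translates of \eqref{sync} against $\pi(\d y)$, and it implies uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
As $\theta\downarrow0$, we have $\theta^{-1}\log\E\,\e^{\theta\xi_1}\downarrow\E\xi_1$. So $\E\xi_1<b+g_\infty$ implies Condition \ref{C2}.

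Conversely, suppose that $\E\xi_1\ge\kappa:=b+g_\infty$ and that (ii) holds. Fix $0<\varepsilon<\lambda/5$. Then $|\alpha-bx-g(x)+\kappa x|\le\varepsilon x+C$ on $\R_+$. Put $F_s=\e^{(\kappa+\varepsilon)s-\xi_s}$. By the law of large numbers, $\sup_{s\le t}F_s\le\e^{2\varepsilon t}$ with probability tending to one as $t\to\infty$. Fix such an environment, and start $X$ from the constant configuration $u=\e^{5\varepsilon t}$. Variation of constants gives
$$
F_tX_t(0)\ge u-Ct\e^{2\varepsilon t}+\sum_j\int_0^tF_{s-}\,\e^{(t-s)\A}(0,j)\,\d N_s(j).
$$
The upper bound on the drift gives $F_s\E^\xi X_s(j)\le Cu\e^{2\varepsilon t}$ for $s\le t$. The stochastic integral therefore has conditional variance at most $Ctu\e^{4\varepsilon t}=o(u^2)$. Thus $X_t(0)\ge\e^{3\varepsilon t}/2$ with probability tending to one. The variables $X^0_t(0)$ are tight by (ii). So the left side of \eqref{sync}, with $x\equiv u$ and $y=0$, tends to one. Its right side is at most $C\e^{(5\varepsilon-\lambda)t}$, a contradiction.
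\end{proof}

\section{Two stationary distributions in a constant environment}

We use Toom's stability theorem \cite{To} in the following form; see also \cite{Ga}. Consider a monotone finite-range cellular automaton on $\{0,1\}^{\Z^k}$ which erases every finite set of zeros in finite time. Let a random evolution start from all ones, and let it take the value one wherever the rule prescribes a one, except on a random set of faults. Suppose that every finite space-time set $\Sigma$ consists of faults with probability at most $\varepsilon^{\#\Sigma}$. Then the probability of a zero at a given point tends to $0$ as $\varepsilon\to0$, uniformly over the point and over all such evolutions.

\begin{proof}[Proof of Proposition \ref{toom}]
Let $a$ equal $1$ at the unit vectors $e_1,e_2,e_3$ and $0$ elsewhere. Take $\alpha=1$, $b=-3$, $\mu=0$, $\sigma\le1$ and
$$
g(x)=35(x\wedge1)+13000\,(x-21)^+.
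$$
Conditions \ref{C1} and \ref{C2} hold for every nonincreasing $\xi$. This gives the second assertion, since $\xi_1$ is then unbounded below.

Now let $\xi=0$, and start from the constant configuration $21$ or $1$. For the moment, freeze the coordinates with $i_1+i_2+i_3\ge R$ at their initial value. The other coordinates stay positive, because $2\alpha\ge\sigma^2$. For $Y=2\sqrt{X(i)}$ we have
$$
\d Y=\frac{1-\sigma^2/4-g(X(i))+I}{\sqrt{X(i)}}\,\d t+\sigma\,\d B^i,\qquad I=\sum_{k=1}^3X(i+e_k),
$$
with independent Brownian motions $B^i$.

A {\it cell} $w=(i,n)$ is the site $i$ during the time interval $[10n,10n+10]$. Its six {\it parents} are $(i+e_k,n)$ and $(i+e_k,n-1)$. Its seven {\it predecessors} are its parents and $(i,n-1)$. Let $\zeta(w)$ be the oscillation of $\sigma B^i$ on $[10n-10,10n+10]\cap\R_+$. Let $\chi(w)$ be the supremum of $(Y-2\sqrt{22})^+$ over the cell. Cells with $n<0$ carry the initial value. On these cells and on frozen ones, we put $\zeta=\chi=0$ and declare no faults.

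{\it Large values.} Let $\bar\chi$ be the largest value of $\chi$ at a parent of $w$. When $Y\ge2\sqrt{22}+\bar\chi/14$, we have $I\le588X(i)$ and $X(i)\ge22$, so the drift of $Y$ is at most $-Y$. Variation of constants gives
$$
\chi(w)\le\zeta(w)+\frac{\bar\chi}{14}+\e^{-10}\chi(i,n-1)\le\zeta(w)+\frac1{14}\sum_{w'}\chi(w'),
$$
where $w'$ runs over the seven predecessors. Call $w$ {\it faulty} if $\zeta(w)+\sum_{w'}\chi(w')>1/10$. Iterating the last inequality shows that, if all cells of a finite set $\Sigma$ are faulty, then
$$
\sum_wk_w\zeta(w)\ge\#\Sigma/10,
$$
where the $k_w$ are deterministic, $0\le k_w\le15$ and $\sum_wk_w\le15\#\Sigma$. The variables $\zeta/\sigma$ have Gaussian tails, and those with $n$ of a fixed parity are independent. The exponential Chebyshev and Cauchy--Schwarz inequalities bound the probability of this event by $(C\e^{-1/(10\sigma)})^{\#\Sigma}$.

{\it The two phases.} Call a cell {\it high} if $X\ge20$ throughout it, and {\it low} if $X\le2$ throughout it. Let $w=(i,n)$ be a cell which is not faulty.

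For the solution started from $21$, suppose that both $(i+e_k,n)$ and $(i+e_k,n-1)$ are high for two values of $k$. Then $I\ge40$, and the drift of $Y$ is at least $1$ whenever $Y\le2\sqrt{21}$. Hence $Y\ge2\sqrt{21}-1/10$ on $w$, so $w$ is high.

For the solution started from $1$, suppose that both cells are low for two values of $k$. Since $X\le23$ on all predecessors, we have $I\le27$, and the drift of $Y$ is at most $-1$ whenever $Y\ge2$. Hence $Y\le2+1/10$ on $w$, so $w$ is low.

In both cases we have obtained the same monotone rule. It is a cellular automaton on $\Z^2\times\Z$, with $-(i_1+i_2+i_3)$ as its time. On configurations independent of $n$, it is Toom's north--east--centre majority rule, which erases finite islands. By monotonicity, our rule erases them too. Toom's theorem gives, for small $\sigma$ and all $t\ge0$,
$$
\P\big(X_t^{21}(0)\ge20\big)\ge0.9,\qquad\P\big(X_t^{1}(0)\le2\big)\ge0.9.
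$$
These bounds are uniform in $R$. As $R\to\infty$, the frozen systems converge to the infinite system by the Gronwall estimate of Lemma \ref{loc}, so the bounds hold for it as well.

By \eqref{mom}, $\sup_{t,i}\E X_t(i)<\infty$ for both solutions. Their time-averaged laws are therefore tight in $\X$, and all limit points are stationary. The two displayed bounds pass to these limit points, which are thus distinct.
\end{proof}

\end{document}
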